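\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}

\title[Sharp Boundary Rigidity of Shilov--Poisson Transforms]{Sharp Boundary Rigidity of Line-Bundle Shilov--Poisson Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32M15; Secondary 32A50, 33C67, 43A85}
\keywords{Shilov--Poisson transforms, bounded symmetric domains, Graham type theorem, critical exponent, hypergeometric functions}

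\begin{document}
\begin{abstract}
Chen and Liu showed that a line-bundle Shilov--Poisson transform on an
irreducible bounded symmetric domain vanishes, or satisfies a covariant
differential equation, once it has enough Euclidean regularity up to the
boundary. We find the exact order of regularity that is needed, for every
such domain other than the disk and for all complex values of the two
parameters. It is the minimum of an explicit bilinear expression over a
finite set of lattice points. In particular, on these domains of tube type,
a Bergman-harmonic function of class $C^1$ up to the boundary is
pluriharmonic, and no H\"older condition of order less than one suffices.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Graham \cite{Graham}, a Bergman-harmonic function on the
unit ball of $\C^n$, $n\ge2$, is pluriharmonic as soon as it has $n$
continuous derivatives up to the boundary. The order $n$ is exact, because
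solutions of the Dirichlet problem with smooth data generally contain a
term $(1-|z|^2)^n\log(1-|z|^2)$. We determine the exact order in the
corresponding statement for all line-bundle Shilov--Poisson transforms. The
problem belongs to boundary rigidity, and its solution comes from the
asymptotics of hypergeometric functions of several variables.

In higher rank, rigidity theorems were proved by
Bonami--Buraczewski--Damek--Hulanicki--Jaming \cite{BBDHJ} on tube domains,
and by Chen--Li \cite{ChenLi} and Xiao \cite{Xiao} on classical domains.
The most general result is due to Chen--Liu \cite{CL}, who treat the
two-parameter transforms of Koufany--Zhang \cite{KZ} and Kor\'anyi
\cite{Koranyi} on all irreducible domains. They find five exceptional
families of parameters. In these, an explicit amount of regularity forces a
differential equation. At all other parameters, some unspecified finite
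amount forces the transform to vanish.

The transform of the constant function is, up to an elementary factor, a
hypergeometric function of Faraut--Kor\'anyi \cite{FK}. Yan \cite{Yan} and
Kaneko \cite{Kaneko} found its differential equations, and Beerends--Opdam
\cite{BO} related it to the root system $BC$. Its growth was estimated in
\cite{FK} outside a critical strip of parameters. Engli\v s--Zhang
\cite{EZ} described its boundary behavior in rank two. For related growth
estimates in type $BC$, see Narayanan--Pasquale \cite{NP}.

Let $\Omega=G/K\subset V$ be an irreducible bounded symmetric domain which
is not the unit disk. Denote its dimension by $n$, its rank by $r$, its
characteristic multiplicities by $a,b$, its Shilov boundary by $S$, and its
generic norm by $h(z,w)$. We abbreviate $h(z,z)$ to $h$ and put
\[
\delta=\frac a2,\qquad d=\frac nr=1+b+\delta(r-1),\qquad
\N=\{1,2,\dots\},\qquad \N_0=\N\cup\{0\}.
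\]
In the canonical trivializations, the transform with the parameters
$(\nu,s)$ of \cite{Koranyi,CL} is
\begin{equation}\label{P}
Pf(z)=h(z,z)^\sigma\int_S h(z,\omega)^{\tau-d}h(\omega,z)^{-\sigma}
f(\omega)\,du(\omega),\qquad
\sigma=d-\frac{s+\nu}2,\quad \tau=\frac{s-\nu}2 .
\end{equation}
Here $du$ is the $K$-invariant probability measure, and $f$ may be any
hyperfunction on $S$.

We measure regularity on a decreasing scale $\cH^\alpha$,
$\alpha\in\mathbb R$. For $m\in\N_0$, let $\cH^m=C^m(\overline\Omega)$. For
$0<\varepsilon<1$, let $\cH^{m+\varepsilon}$ consist of the functions in
$C^m(\overline\Omega)$ whose derivatives of order $m$ have modulus of
continuity $o(t^\varepsilon)$. For $\alpha<0$, let $\cH^\alpha$ consist of
the continuous functions on $\Omega$ that are
$o(\operatorname{dist}(z,\partial\Omega)^\alpha)$ as $z\to\partial\Omega$.
The class $\mathcal R^q$ of \cite{CL} is contained in $\cH^q$.

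The critical exponent is defined as follows. Given $\xi,\eta\in\C$,
consider those of the numbers
\[
\xi-\delta k\quad(k\in\N_0),\qquad \eta-\delta j\quad(j\in\N)
\]
that lie in $-\N_0$. A pair $(j,k)\in\N\times\N_0$ with $j+k\le r$ is
\emph{admissible}, subject to one further constraint when such numbers
exist. If the largest of them has the form $\xi-\delta k_0$, we require
$k\le k_0$. Otherwise it has the form $\eta-\delta j_0$, and we require
$j\le j_0$. Set
\begin{equation}\label{kappa}
\kappa(\xi,\eta)=\min\bigl\{\Re(j\xi+k\eta-\delta jk):
(j,k)\text{ admissible}\bigr\}.
\end{equation}
In row VI below, $(\xi,\eta)$ is the ordering of $\sigma,\tau$ given by the
first of these rules that applies:
\begin{enumerate}
\item[(R1)] if $\sigma$ or $\tau$ lies in $-\N$, then $\xi$ is the largest one that does;
\item[(R2)] if $\sigma$ or $\tau$ lies in $\N\cup(d+\N_0)$, then $\eta$ is the smallest one that does;
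\item[(R3)] $\Re\xi\le\Re\eta$.
\end{enumerate}
Equations involving the holomorphic directional derivative $\partial_c$ are
required for every minimal tripotent $c$. The rows and the conclusions are
those of \cite[Theorem~1.1]{CL}, written in scalar form.

\begin{theorem}\label{main}
Let $\sigma,\tau\in\C$, and define the conclusion and the exponent $\kappa$
by the table.
\begin{center}
\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{@{}llll@{}}
\hline
&\textbf{Parameter}&\textbf{Conclusion}&\textbf{Exponent $\kappa$}\\
\hline
\textup{I}&$\sigma=0$&$\bar\partial F=0$&no hypothesis\\
\textup{II}&$\tau=0,\ \sigma\ne0,\ \sigma\notin d+\N_0$&$\bar\partial F=0$&$\kappa(\sigma,0)$\\
\textup{III}&$\tau=0,\ \sigma\in d+\N_0$&$\bar\partial\,\partial_c^{\sigma-d+1}F=0$&$b+1+\sigma-d$\\
\textup{IV}&$\sigma\in\N,\ \tau\in d+\N_0$&$\partial_c^{\tau-d+1}(h^{-\sigma}F)=0$&no hypothesis\\
\textup{V}&$\tau\in\N\setminus(d+\N_0),\ \sigma\in d+\N_0$&$\partial_c^{\sigma-d+1}(h^{-\tau}F)=0$&$\sigma-(r-1)\max\{0,\delta-\tau\}$\\
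\textup{VI}&all others&$F=0$&$\kappa(\xi,\eta)$\\
\hline
\end{tabular}
\end{center}
\begin{enumerate}
\item[(a)] Let $f$ be a hyperfunction and $F=Pf$. The conclusion holds in
rows \textup{I} and \textup{IV}, and it holds in the other rows if
$F\in\cH^\kappa$.
\item[(b)] In rows \textup{II, III, V} and \textup{VI}, there is a
polynomial $f$ in $z,\bar z$ such that $Pf$ violates the conclusion and lies
in $\cH^\alpha$ for every $\alpha<\kappa$. In rows \textup{III} and
\textup{V}, the transform of every polynomial has this regularity.
\item[(c)] In rows \textup{I--V}, a transform satisfies the conclusion if
and only if all its $K$-isotypic components are polynomials in $z,\bar z$.
\end{enumerate}
\end{theorem}

Thus $\cH^\alpha$ forces the conclusion exactly when $\alpha\ge\kappa$, and
the least sufficient class $C^m$ has $m=\max\{0,\lceil\kappa\rceil\}$. By
(c), no additional regularity forces a stronger differential equation. In
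row II, $\kappa=\Re\sigma-\delta(r-1)$ when this number is nonnegative, and
$\kappa\le0$ otherwise. If $\sigma,\tau\notin\frac12\Z$, then $\kappa$ is
simply the minimum of $\Re(j\sigma+k\tau-\delta jk)$ over $j,k\in\N_0$ with
$1\le j+k\le r$.

For comparison, \cite{CL} assumes the order $\max\{0,\lceil\Re\sigma\rceil\}$
in row II, the order $\sigma$ in row V and in the tube case of row III, and
an unspecified order in row VI. In the non-tube case of row III, statement
(a) for $L^2$ data is \cite[Theorem~5.5]{CL}. We quote that theorem and
prove that it is optimal. The case $(\sigma,\tau)=(d,0)$ gives the
following.

\begin{corollary}[Sharp Graham type theorem]\label{cor}
Every Bergman-harmonic function in $C^{b+1}(\overline\Omega)$ is
pluriharmonic. In particular, $C^1(\overline\Omega)$ suffices when $\Omega$
is of tube type. On the other hand, some Bergman-harmonic function belongs
to $C^{b,\varepsilon}(\overline\Omega)$ for all $\varepsilon<1$ and is not
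pluriharmonic.
\end{corollary}

On tube domains the previous order was $n/r$ \cite{CL}. It equals $r$ for
$r\times r$ matrices, $n/2$ for the Lie ball, and $9$ for the exceptional
tube domain. The corollary also lowers the higher-rank orders of
\cite[Theorem~1.2]{ChenLi}, which the preprint version describes as sharp.
We do not decide the one borderline H\"older class $C^{m,\varepsilon}$ with
$m+\varepsilon=\kappa$, which is slightly larger than $\cH^\kappa$.

The radial tests of \cite{CL} detect a singularity along a minimal disk. We
show that the coefficient of this singularity is a hypergeometric function
on a boundary face. That coefficient can blow up at the boundary of the
face, which lowers the regularity. Controlling the singularities at all
boundary orbits at once gives the matching upper estimate.

Section~\ref{s2} collects the facts taken from \cite{CL}. Section~\ref{s3}
develops the boundary expansions, and Section~\ref{s4} relates them to
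regularity. Sections~\ref{s5} and~\ref{s6} find the exact regularity of the
test functions. Theorem~\ref{main} and Corollary~\ref{cor} are deduced in
Section~\ref{s7}.

\section{The Poisson transform and basic properties}\label{s2}

\subsection{Covariance}
Fix a Jordan frame $e_1,\dots,e_r$ and put $\ell(z)=\langle z,e_1\rangle$.
Each $z\in\Omega$ is $K$-conjugate to some $\sum t_ie_i$ with $0\le t_i<1$.
With $\rho_i=1-t_i^2$ we have $h=\prod\rho_i$ and
$\operatorname{dist}(z,\partial\Omega)\asymp\min\rho_i$. For a function $F$
on $\Omega$, we write $F(\rho)=F(\sum t_ie_i)$.

We recall from \cite[Section~2]{CL} that each $g\in G$ extends
holomorphically across $\overline\Omega$, with nonvanishing Jacobian $J_g$.
Let $p_\Omega$ be the genus. After a choice of branch, $P$ intertwines
\[
f\mapsto J_{g^{-1}}^{(d-\sigma)/p_\Omega}\,
\overline{J_{g^{-1}}}^{\,\tau/p_\Omega}\,f\circ g^{-1}
\qquad\text{and}\qquad
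F\mapsto T(g)F=J_{g^{-1}}^{(d-\sigma-\tau)/p_\Omega}\,F\circ g^{-1}.
\]
The transform also commutes with each $K$-isotypic projection $\Pi$. Every
class $\cH^\alpha$ is preserved by composition with elements of $G$ and by
multiplication with functions smooth near $\overline\Omega$. It is also
preserved by $\Pi$, which is an average over $K$. The $K$-finite functions
on $S$ are the restrictions of polynomials in $z,\bar z$.

For $w\in\Omega$, choose $g_w\in G$ with $g_w(w)=0$. Then
$J_{g_w}^{1/p_\Omega}$ is a constant of modulus $h(w,w)^{1/2}$ times
$h(\cdot,w)^{-1}$, and $h\circ g_w=h(w,w)\,|h(\cdot,w)|^{-2}\,h$. Put
\[
Qf=h^{-\tau}Pf,\qquad \chi_w(z)=h(z,w)^{\sigma-d}h(w,z)^{-\tau}.
\]
The intertwining relation for $f=1$ and $g^{-1}=g_w$ becomes
\begin{equation}\label{gen}
Q\chi_w=\chi_w\cdot(Q1)\circ g_w .
\end{equation}

\subsection{Test functions}
In rows III and V put $q=\sigma-d+1$. Define $f_*$ and a bidegree $(p,p')$
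by
\[
\begin{array}{c|cccc}
\text{row}&\mathrm{II}&\mathrm{III}&\mathrm{V}&\mathrm{VI}\\ \hline
f_*&\bar\ell&\ell^q\bar\ell-\frac{q}{d+q-1}\ell^{q-1}&\ell^q&1\\
(p,p')&(0,1)&(q,1)&(q,0)&(0,0)
\end{array}
\]
When we vary $\sigma$ and $\tau$ below, $f_*$ and $q$ stay fixed.

\begin{proposition}[Chen--Liu]\label{CLprop}
Let $f\in L^2(S)$ and $F=Pf$.
\begin{enumerate}
\item[(i)] In rows \textup{I} and \textup{IV}, $F$ satisfies the conclusion.
\item[(ii)] In row \textup{III}, if $\Omega$ is not of tube type and
$F\in C^{b+1+\sigma-d}(\overline\Omega)$, then $F$ satisfies the conclusion.
\item[(iii)] In rows \textup{II, III} and \textup{V}, the equation holds
for $F$ at $g^{-1}0$ if it holds for $T(g)F$ at $0$.
\item[(iv)] In rows \textup{II} and \textup{V}, and in row \textup{III} for
tube type, $f_*$ generates an irreducible $K$-module $\mathcal E$ which is a
full isotypic component of $L^2(S)$. If $f\perp\mathcal E$, then $F$
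satisfies the equation at $0$.
\end{enumerate}
\end{proposition}

In \cite{CL}, (i) is Proposition~3.8, (ii) is Theorem~5.5, and (iii) is
contained in Propositions~2.8 and~2.11 and Lemma~2.9. Part (iv) is found in
the proofs of Theorems~3.10 and~3.11 and in Lemmas~3.13, 4.1 and~4.2.

For a polynomial $f$ in $\ell,\bar\ell$, and for $\Re\sigma<0$ and
$\Re\tau>d$, put
\[
\beta_f(\sigma,\tau)=\int_S(1-\bar\ell)^{\tau-d}(1-\ell)^{-\sigma}f\,du .
\]

\begin{lemma}\label{beta}
Let $C=(d-1)/(d+q-1)$ in row \textup{III}, and $C=1$ otherwise. Then
\begin{equation}\label{betaf}
\beta_{f_*}(\sigma,\tau)=C\,
\frac{(d-\tau)_p\,(\sigma)_{p'}\,\Gamma(d)}{\Gamma(d+p-\sigma)\,\Gamma(\tau+p')}
\;\Gamma(\tau-\sigma).
\end{equation}
The factor in front of $\Gamma(\tau-\sigma)$ is entire, and it is nonzero at
the parameters of rows \textup{II, III} and \textup{V}.
\end{lemma}

\begin{proof}
We have $\int_S\ell^m\bar\ell^{m'}du=0$ for $m\ne m'$, and
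$\int_S|\ell|^{2m}du=m!/(d)_m$. In row III this gives
$\int_S f_*\ell^m\bar\ell^{m+q-1}du=Cm\,(m+q-1)!/(d)_{m+q}$. In all four
cases the binomial series yields, for $0\le t<1$,
\[
\int_S(1-t\bar\ell)^{\tau-d}(1-t\ell)^{-\sigma}f_*\,du
=C\frac{(d-\tau)_p(\sigma)_{p'}}{(d)_{p+p'}}\,t^{p+p'}
{}_2F_1(d-\tau+p,\sigma+p';d+p+p';t^2).
\]
Let $t\to1$ and use Gauss's sum. The last assertion can be read off, since
$d>1$ and since $d+p-\sigma=1$ in rows III and V.
\end{proof}

\begin{lemma}\label{poly}
In rows \textup{I--V}, a $K$-finite transform $F$ which satisfies the
conclusion is a polynomial in $z,\bar z$.
\end{lemma}

\begin{proof}
Use coordinates with respect to a basis of $V$ consisting of minimal
tripotents. Let $H=F$ in rows I--III, $H=h^{-\sigma}F$ in row IV, and
$H=h^{-\tau}F$ in row V. The equation shows that every monomial
$z^\mu\bar z^{\mu'}$ in the Taylor series of $H$ has either $\mu'=0$ or
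$|\mu|$ bounded by a fixed constant. By $K$-finiteness, $|\mu|-|\mu'|$ takes
only finitely many values. Hence the real-analytic function $H$ is a
polynomial, and so is $F$.
\end{proof}

\subsection{The exponent in the exceptional rows}\label{ss-exp}
Put $E(j,k)=j\sigma+k\tau-\delta jk$. Suppose $\Re\sigma\ge\delta(r-1)$.
Then the minimum of $\Re E(j,k)$ over all $j\ge1$, $k\ge0$, $j+k\le r$ is
attained with $j=1$, and every pair $(1,k)$ with $k\le r-1$ is admissible
for $(\sigma,\tau)$. So in rows III and V the tabulated exponent equals both
$\kappa(\sigma,\tau)$ and this unconstrained minimum. In row II we get
$\kappa=\Re\sigma-\delta(r-1)$. If instead $\Re\sigma<\delta(r-1)$ in row
II, then $(1,r-1)$ or $(1,k_0)$ is admissible and gives $\kappa\le0$.

\section{Differential equations and boundary expansions}\label{s3}

\subsection{The hypergeometric system}
Recall from \cite{FK} the expansion
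$h(z,w)^{-\mu}=\sum_{\mathbf m}(\mu)_{\mathbf m}K_{\mathbf m}(z,w)$ over
partitions $\mathbf m$. For $x$ in the unit polydisk, put
$z_x=\sum x_ie_i$ and $e=\sum e_i$, and set
\[
{}_2F_1(\mu_1,\mu_2;d;x)=\sum_{\mathbf m}
\frac{(\mu_1)_{\mathbf m}(\mu_2)_{\mathbf m}}{(d)_{\mathbf m}}K_{\mathbf m}(z_x,e).
\]
This function is symmetric and holomorphic in $x$, and entire in
$\mu_1,\mu_2$. For $\Re\mu_1,\Re\mu_2<0$ it equals
$\int_Sh(z_x,\omega)^{-\mu_1}h(\omega,e)^{-\mu_2}du$, so it is then
continuous on the closed polydisk. Termwise integration in \eqref{P} shows
that $\varphi=P1$ is given by
\[
\varphi(\rho)=h^\sigma\,{}_2F_1(\sigma,d-\tau;d;1-\rho).
\]
By \cite{Yan,Kaneko}, ${}_2F_1$ is the only symmetric function, analytic at
$0$ with value $1$, that is annihilated by the $r$ operators
\begin{multline*}
x_i(1-x_i)\partial_i^2+\bigl(d-\delta(r-1)-(\mu_1+\mu_2+1-\delta(r-1))x_i\bigr)\partial_i\\
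+\delta\sum_{l\ne i}\frac{x_i(1-x_i)\partial_i-x_l(1-x_l)\partial_l}{x_i-x_l}-\mu_1\mu_2 .
\end{multline*}
Put $\vartheta_i=\rho_i\partial/\partial\rho_i$. After the substitution
$x=1-\rho$ and conjugation by $h^\sigma$, the theorem says that $\varphi$ is
the only symmetric solution of
\begin{equation}\label{sys}
\Bigl[(\vartheta_i-\sigma)(\vartheta_i-\tau)
-\rho_i\vartheta_i(\vartheta_i+d-\sigma-\tau)
+\delta\sum_{l\ne i}\frac{\rho_i(1-\rho_l)}{\rho_i-\rho_l}(\vartheta_i-\vartheta_l)\Bigr]\varphi=0,
\quad 1\le i\le r,
\end{equation}
that is analytic at $(1,\dots,1)$ with value $1$. The system is symmetric in
$\sigma$ and $\tau$, hence so is $\varphi$. In particular,
\begin{equation}\label{Q1}
Q1={}_2F_1(d-\sigma,\tau;d;1-\rho)=\int_Sh(z,\omega)^{\sigma-d}h(\omega,z)^{-\tau}du(\omega).
\end{equation}
Write $\varphi^{(m)}_{\sigma,\tau}$ for the function $\varphi$ of a boundary
face of rank $m$, and put $\varphi^{(0)}=1$. Such a face has the same $a,b$,
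with $d$ replaced by $d-\delta(r-m)$. All statements about $\varphi$ in this
section hold for these faces, including the disk.

\subsection{Expansions in a chamber}
On the chamber $\mathcal C=\{0<\rho_1<\dots<\rho_r<1\}$ use the coordinates
$y_m=\rho_m/\rho_{m+1}\in(0,1)$, where $\rho_{r+1}=1$. Write
$\rho'=(\rho_2,\dots,\rho_r)$. For $\lambda\in\C^r$ put
$|\lambda|_m=\lambda_1+\dots+\lambda_m$, so that
$\rho^\lambda=\prod_m y_m^{|\lambda|_m}$.

A function on $\mathcal C$ \emph{has an expansion} if it is a finite sum of
products $\rho^\lambda L(\log\rho)A(y)$, with $L$ a polynomial and $A$
holomorphic in the unit polydisk. It is then uniquely a convergent series
$\sum_\lambda\rho^\lambda L_\lambda(\log\rho)$, which may be differentiated
termwise. We call the nonzero summands its \emph{terms}. A term is
\emph{$m$-singular} if it is not a polynomial in $\rho_1,\dots,\rho_m$ when
the other variables are fixed.

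Let $\mathcal A$ be the algebra generated by the $\rho_i$ and the functions
$(1-y_iy_{i+1}\cdots y_l)^{-1}$, $i\le l\le r$. It is Noetherian and stable
under the $\vartheta_i$, and its elements are holomorphic in the unit
$y$-polydisk. Say that $\Psi$ has \emph{finite type} if the derivatives
$\vartheta^\mu\Psi$ generate a finitely generated $\mathcal A$-module. In
that case finitely many of them, including $\Psi$, form a vector
$\mathbf\Psi$ satisfying $\vartheta_i\mathbf\Psi=B_i\mathbf\Psi$, where the
matrices $B_i$ have entries in $\mathcal A$. Since
$y_m\partial/\partial y_m=\vartheta_1+\dots+\vartheta_m$, this system has
simple singularities along $y_m=0$. Every solution of such a system has an
expansion \cite[Appendix~B]{Knapp}, \cite[Appendix]{CM}.

Equation \eqref{sys} expresses $\vartheta_i^2\varphi$ through derivatives of
lower order, with coefficients in $\mathcal A[\sigma,\tau]$. So $\varphi$
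has finite type, with generators $\prod_{i\in I}\vartheta_i\varphi$ for
$I\subset\{1,\dots,r\}$. Its continuation to the universal cover of the
punctured polydisk is entire in $(\sigma,\tau)$.

A \emph{path} $\gamma$ is a sequence $(j_m,k_m)_{0\le m\le r}$ which starts
at $(0,0)$ and raises one coordinate by $1$ at each step. Define
$\lambda(\gamma)$ by $|\lambda(\gamma)|_m=E(j_m,k_m)$. A $j$-step from
$(j,k)$ contributes the entry $\sigma-\delta k$, and a $k$-step contributes
$\tau-\delta j$. Call $(\sigma,\tau)$ \emph{generic} if
$2\,r!\,(\sigma-\tau)\notin\Z$. Then, for each $m$, the numbers $E(j,m-j)$
are distinct modulo $\Z$.

The next proposition is an expansion of Harish-Chandra type; compare
\cite{BO}. We derive it directly, because the spectral parameter here is
degenerate.

\begin{proposition}\label{generic}
Let $f$ be a polynomial in $\ell,\bar\ell$. For generic parameters,
\begin{equation}\label{exp}
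Pf=\sum_\gamma\rho^{\lambda(\gamma)}A^f_\gamma(y)\qquad\text{on }\mathcal C .
\end{equation}
There is an entire function $\Delta$, nonzero at generic values of
$\sigma-\tau$, such that $\Delta(\sigma-\tau)A_\gamma^f$ is holomorphic for
$y$ in the polydisk and $(\sigma,\tau)\in\C^2$. For $f=1$ each summand solves
\eqref{sys}. A solution $\rho^{\lambda(\gamma)}A(y)$ of \eqref{sys} with
$A(0)=0$ is zero.
\end{proposition}

\begin{proof}
Consider any solution of \eqref{sys} that has an expansion. Order the
exponents by $\lambda\preceq\lambda'$ if $|\lambda'-\lambda|_m\in\N_0$ for
all $m$. Every exponent lies above a minimal one. At $y=0$ the operators in
\eqref{sys} reduce to $I_i(\vartheta)$, where
\[
I_i(\lambda)=(\lambda_i-\sigma)(\lambda_i-\tau)+\delta\sum_{l<i}(\lambda_i-\lambda_l).
\]
A minimal term $\rho^\lambda L_\lambda$ is annihilated by all
$I_i(\vartheta)$, so $I_i(\lambda)=0$ for all $i$. If
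$\lambda_1,\dots,\lambda_{i-1}$ are the entries along a path ending at
$(j,k)$, then
\[
I_i(\lambda)=(\lambda_i-\sigma+\delta k)(\lambda_i-\tau+\delta j).
\]
Hence $\lambda=\lambda(\gamma)$ for some path. This proves the last
assertion, because the $\lambda(\gamma)$ are distinct modulo $\Z^r$.

By genericity, the Jacobian matrix of $(I_i)$ at $\lambda(\gamma)$ is
triangular and invertible. This forces $L_{\lambda(\gamma)}$ to be constant.
Now differentiate the polynomials $L_\lambda$ with respect to one of their
variables. The result is a solution with no exponent $\lambda(\gamma)$, so it
is zero. Thus no logarithms occur. Grouping the exponents modulo $\Z^r$
gives \eqref{exp} for $f=1$, and each group solves \eqref{sys}.

Next take $w=\zeta e_1$ in \eqref{gen}. On $\mathcal C$ we obtain
\[
P\bigl[(1-\bar\zeta\ell)^{\sigma-d}(1-\zeta\bar\ell)^{-\tau}\bigr]
=\frac{(1-\bar\zeta t_1)^{\sigma+\tau-d}}{(1-|\zeta|^2)^{\tau}}\,
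\varphi\Bigl(\frac{(1-|\zeta|^2)\rho_1}{|1-\zeta t_1|^2},\rho'\Bigr).
\]
Comparing the coefficients of $\bar\zeta^{\,i}\zeta^l$ gives
\begin{equation}\label{D}
(d-\sigma)_i(\tau)_l\,P(\ell^i\bar\ell^{\,l})=D_{il}\varphi,
\end{equation}
where $D_{il}$ is a polynomial in $\sigma,\tau,t_1,\vartheta_1$. The function
$t_1=\sqrt{1-\rho_1}$ is holomorphic in the $y$-polydisk. So \eqref{exp}
holds off the zeros of the factors $(d-\sigma)_i(\tau)_l$. Those zeros are
simple, and $D_{il}\varphi$ vanishes there on $\mathcal C$, hence on the
whole universal cover. Therefore the continuation of $Pf$ to the cover is
entire in $(\sigma,\tau)$.

Let $M_m$ be the monodromy around $y_m=0$. Then
\[
\rho^{\lambda(\gamma)}A_\gamma^f=\prod_{m=1}^r\ \prod_{\substack{0\le j\le m\\ j\ne j_m}}
\frac{M_m-e^{2\pi iE(j,m-j)}}{e^{2\pi iE(j_m,k_m)}-e^{2\pi iE(j,m-j)}}\;Pf .
\]
Up to nonvanishing factors, the denominators depend only on $\sigma-\tau$.
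Cauchy's formula on tori in the $y$-polydisk now gives the stated
holomorphy. By continuity, \eqref{exp} holds at all generic parameters.
\end{proof}

\subsection{The coefficient on a boundary face}

\begin{lemma}\label{face}
For generic parameters and $f=f_*$, the coefficient of $\rho_1^\sigma$ in
$Pf$ is
$\beta_{f}(\sigma,\tau)\,\varphi^{(r-1)}_{\sigma,\tau-\delta}(\rho')$, with
$\beta_f$ given by \eqref{betaf}.
\end{lemma}

\begin{proof}
By analytic continuation we may assume $\Re\sigma<0$ and $\Re\tau>d$. Then
$\rho_1^{-\sigma}Pf$ is continuous on $[0,1]\times(0,1]^{r-1}$ by \eqref{P}.
Its restriction to $\rho_1=0$ is the coefficient in question, and its value
at $(0,1,\dots,1)$ is $\beta_f$.

For $f=1$ this restriction is symmetric and analytic near
$\rho'=(1,\dots,1)$, since ${}_2F_1$ is continuous on the closed polydisk.
Take the coefficient of $\rho_1^\sigma$ in the equations \eqref{sys} with
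$i\ge2$. The summand $l=1$ becomes $\delta(\vartheta_i-\sigma)$, so we obtain
the system of rank $r-1$ with parameters $(\sigma,\tau-\delta,d-\delta)$. By
uniqueness, the coefficient is a multiple of
$\varphi^{(r-1)}_{\sigma,\tau-\delta}$. The operator in \eqref{D} acts only
on $\rho_1$, so the same is true for the other functions $f$. Evaluation at
$\rho'=(1,\dots,1)$ determines the multiple.
\end{proof}

Write $A_\gamma=A_\gamma^1$. Iterating Lemma~\ref{face} and its counterpart
with $\sigma,\tau$ interchanged, we find that $A_\gamma(0)$ is a product over
the steps of $\gamma$. A $j$-step from $(j,k)$ contributes
\begin{equation}\label{cfun}
\frac{\Gamma(d-\delta(j+k))\,\Gamma(\tau-\sigma+\delta(k-j))}
{\Gamma(d-\sigma-\delta j)\,\Gamma(\tau-\delta j)} .
\end{equation}
A $k$-step contributes the same factor with $(\sigma,j)$ and $(\tau,k)$
interchanged. The numerators are finite at generic parameters.

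We reach the other parameters by taking residues. Let
$(\sigma_\epsilon,\tau_\epsilon)$ be a complex line along which $\sigma-\tau$
is not constant. Its points are generic for small $\epsilon\ne0$, and the
summands of \eqref{exp} are meromorphic in $\epsilon$. Their Laurent
coefficients at $\epsilon=0$ have expansions, with exponents lying above
$\lambda(\gamma)|_{\epsilon=0}$. Logarithms arise only from the dependence of
$\lambda(\gamma)$ on $\epsilon$. In particular, $Pf_*$ has an expansion at
every parameter.

\begin{lemma}\label{special}
Suppose that one of the following holds:
\begin{enumerate}
\item[(O1)] $\sigma\notin d+\N_0$ and $\tau\notin-\N_0$;
\item[(O2)] $\sigma$ and $\tau$ both lie in $-\N_0$, or both lie in $d+\N_0$, and $\tau\le\sigma$.
\end{enumerate}
Then the coefficient of $\rho_1^\sigma(\log\rho_1)^\iota$ in $\varphi$ is a
nonzero multiple of $\varphi^{(r-1)}_{\sigma,\tau-\delta}$. Here $\iota=1$ if
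\textup{(O1)} holds and $\sigma-\tau\in\N_0$, and $\iota=0$ otherwise. In rows
\textup{II, III} and \textup{V} the same is true of $Pf_*$, with $\iota=1$
exactly when $\sigma-\tau\in\N_0$.
\end{lemma}

\begin{proof}
Under (O1) take $f=1$, and in rows II, III and V take $f=f_*$. In all these
cases $\beta_f$ is $\Gamma(\tau-\sigma)$ times an entire function which is
nonzero at $(\sigma,\tau)$. Use the line $(\sigma+\epsilon,\tau)$.

For paths that begin with a $k$-step, the powers of $\rho_1$ lie in
$\tau+\N_0$ and do not depend on $\epsilon$. Such paths produce no
$\log\rho_1$. They also produce no power $\rho_1^\sigma$ unless
$\sigma-\tau\in\N_0$. By Lemma~\ref{face}, the other paths contribute to the
power $\rho_1^\sigma$ the constant Laurent coefficient of
\[
\rho_1^{\sigma+\epsilon}\,\beta_f(\sigma+\epsilon,\tau)\,
\varphi^{(r-1)}_{\sigma+\epsilon,\tau-\delta}.
\]
At $\epsilon=0$ the factor $\beta_f$ has a simple pole if
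$\sigma-\tau\in\N_0$, and is finite and nonzero otherwise. This proves the
assertion in these cases.

Under (O2) the series ${}_2F_1(\sigma,d-\tau;d;x)$ terminates, so
$\rho_1^{-\sigma}\varphi$ is a polynomial in $\rho_1$. As in
Lemma~\ref{face}, its value at $\rho_1=0$ is
$\varphi^{(r-1)}_{\sigma,\tau-\delta}$ times the one-variable sum
${}_2F_1(\sigma,d-\tau;d;1)$. This sum is $(\tau)_N/(d)_N$ if $\sigma=-N$, and
$(d-\sigma)_N/(d)_N$ if $\tau=d+N$. It is nonzero because $\tau\le\sigma$.
\end{proof}

\section{Expansions and boundary regularity}\label{s4}

The results of this section adapt to H\"older classes the principle that
leading exponents govern growth; see \cite{CM}.

\begin{lemma}\label{nec}
Suppose that $F\in\cH^\alpha$ and that $F(\rho)$ has an expansion. Then every
$m$-singular term satisfies $\Re|\lambda|_m>\alpha$.
\end{lemma}

\begin{proof}
Fix $\rho\in\mathcal C$, and multiply $\rho_1,\dots,\rho_m$ by $t\in(0,1]$.
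This replaces $y_m$ by $ty_m$ and leaves the other $y_l$ unchanged. Let $F_0$
be the sum of the terms with $\Re|\lambda|_m\le\alpha$. Let $F_1$ be the
Taylor polynomial of $F$ of degree at most $\alpha$ in the variables
$\rho_1,\dots,\rho_m$ at $0$, with $F_1=0$ if $\alpha<0$. As $t\to0$, both
$F-F_0$ and $F-F_1$ are $o(t^\alpha)$.

The difference $F_0-F_1$ is a finite combination of functions $t^\mu(\log t)^i$
with $\Re\mu\le\alpha$. Being $o(t^\alpha)$, it vanishes. Thus $F_0$ is
annihilated by a high power of each of
$\partial_{\rho_1},\dots,\partial_{\rho_m}$. The same then holds for each of
its terms, so none of them is $m$-singular.
\end{proof}

In the converse we pass to the walls of $\mathcal C$ by the maximum
principle, as Opdam does in \cite{Opdam}. The last step is a regularity
statement for spectral functions of the kind proved by Ball \cite{Ball}.

\begin{proposition}\label{suff}
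Let $\Psi$ be symmetric and holomorphic on $D^r$, where
$D=\{\zeta:|1-\zeta|<1\}$, and suppose that $\Psi$ has finite type. Assume
that $\Re|\lambda|_m\ge\kappa'$ for every $m$ and every $m$-singular term.
Then the $K$-invariant function on $\Omega$ defined by $\Psi$ lies in
$\cH^\alpha$ for all $\alpha<\kappa'$.
\end{proposition}

\begin{proof}
Fix $\alpha<\kappa'$ with $\alpha\notin\Z$, and put
$N=\max\{0,\lceil\alpha\rceil\}$. Let $U$ be a partial derivative of $\Psi$ of
order $N$ in the variables $\rho_i$. We first show that
\begin{equation}\label{est}
|U(\rho)|\le C(\min_i\rho_i)^{\alpha-N}\qquad\text{on }(0,1]^r .
\end{equation}

Since $\mathcal A$ is Noetherian, $U$ has finite type. Let $\mathbf U$ be a
vector of generators $\vartheta^\mu U$, including $U$. Differentiation lowers
$|\lambda|_m$ by at most $N$, and it preserves polynomials in
$\rho_1,\dots,\rho_m$. Hence all terms of $\mathbf U$ satisfy
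\[
\Re|\lambda|_m\ge\min\{0,\kappa'-N\}>\alpha-N\qquad(1\le m\le r).
\]
It follows that $|\mathbf U|\le C\prod_m y_m^{\alpha-N}=C\rho_1^{\alpha-N}$
whenever all $y_m\in(0,e^{-1}]$.

Now let $0<\rho_1\le\dots\le\rho_r\le1$, and consider the complex curve
$y_m(\zeta)=y_me^{-\zeta}$. There is $\epsilon_0\in(0,\frac12)$, depending
only on $r$, such that the curve stays in $D^r$ for $|\zeta|\le2\epsilon_0$.
Along the curve, $\mathbf U$ satisfies a linear differential equation. Its
coefficients are polynomials in the $\rho_i(\zeta)$ and in at most $r^2$
functions $(1-ve^{-l\zeta})^{-1}$, with $0<v\le1$ and $1\le l\le r$.

Choose $R\in[\epsilon_0,2\epsilon_0]$ at distance at least $\epsilon_0/(4r^2)$
from all the numbers $|\log v|/l$. On the segment $[R,1]$ and on the circle
$|\zeta|=R$, the coefficients are then bounded independently of $\rho$. The
bound for $\mathbf U$ holds at $\zeta=1$, and Gronwall's inequality carries
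it to the circle. The maximum principle for $U$ on the disk $|\zeta|\le R$
gives the bound at $\zeta=0$. By the symmetry of $\Psi$, this proves
\eqref{est}.

If $\alpha<0$, then \eqref{est} is the required growth estimate. If
$\alpha>0$, then \eqref{est} and the Hardy--Littlewood lemma show that $\Psi$
is H\"older of order $\alpha$ on $[0,1]^r$. Extend
$\Psi(1-t_1^2,\dots,1-t_r^2)$ from $[-1,1]^r$ to a function on $\mathbb R^r$
of the same H\"older order. By Jackson's theorem there are polynomials $u_l$
of degree at most $2^l$ that approximate it within $O(2^{-l\alpha})$ on
$[-2,2]^r$. After averaging, the extension and the $u_l$ are invariant under
permutations and sign changes.

The elementary symmetric functions of the $t_i^2$ are, up to sign, the
restrictions of the homogeneous parts of $h(z,z)$. So $u_l$ extends to a
$K$-invariant polynomial on $V$ of the same degree, and
$u_{l+1}-u_l=O(2^{-l\alpha})$ on $2\Omega$. By Bernstein's inequality, the
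derivatives of order $i$ of $u_{l+1}-u_l$ are $O(2^{l(i-\alpha)})$ on
$\frac32\Omega$. Hence $\lim u_l$ is H\"older of order $\alpha$ there. In both
cases $\alpha$ may be taken arbitrarily close to $\kappa'$, and the
proposition follows.
\end{proof}

\section{Failure of regularity at the critical exponent}\label{s5}

In row VI we have $Pf_*=\varphi$. Both $\varphi$ and the set of parameters of
that row are symmetric in $\sigma,\tau$. In this section and the next we may
therefore assume $(\xi,\eta)=(\sigma,\tau)$. By Section~\ref{ss-exp}, we then
have $\kappa=\kappa(\sigma,\tau)$ in all four rows.

\begin{theorem}\label{rigid}
In rows \textup{II, III, V} and \textup{VI}, $Pf_*\notin\cH^\kappa$.
\end{theorem}

\begin{proof}
\emph{The first step.} We claim that Lemma~\ref{special} applies to $Pf_*$,
and that $\rho_1^\sigma(\log\rho_1)^\iota$ is not a polynomial. In rows II,
III and V, if $\sigma\in\N_0$, then $\sigma-\tau\in\N$ and so $\iota=1$.
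Consider row VI.

Under (R1) we have $\sigma<0$, and (O1) or (O2) holds. Under (R3), condition
(O1) holds and $\sigma\notin\N_0$. Under (R2), suppose first that
$\sigma\in d+\N_0$. Then $\tau\notin\N$ because we are in row VI. So
$\tau\in d+\N_0$, $\tau\le\sigma$ and $d\notin\N$. Hence (O2) holds and
$\sigma\notin\N_0$. In the remaining case of (R2), condition (O1) holds. If
moreover $\sigma\in\N$, then $\tau\notin d+\N_0$, so $\tau\in\N$,
$\tau\le\sigma$ and $\iota=1$. This proves the claim.

\emph{The later steps.} Put $\sigma_k=\sigma-\delta k$ and
$\tau_j=\tau-\delta j$. To a point $(j,k)$ attach the function
$\varphi^{(r-j-k)}_{\sigma_k,\tau_j}$. Call the $j$-step from $(j,k)$
\emph{good} if (O1) or (O2) holds for this function. Call the $k$-step good if
the same is true with the two parameters interchanged.

Choose an admissible $(j^*,k^*)$ with $\Re E(j^*,k^*)=\kappa$ and with
$m=j^*+k^*$ as small as possible. It suffices to join $(1,0)$ to $(j^*,k^*)$
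by good steps. Indeed, $m$ applications of Lemma~\ref{special} then produce a
term of $Pf_*$ with $|\lambda|_m=E(j^*,k^*)$ which is not a polynomial in
$\rho_1$. By Lemma~\ref{nec}, this excludes $Pf_*\in\cH^\kappa$.

The minimality of $m$ gives $\Re\sigma_{k^*}<0$ if $j^*\ge2$, and
$\Re\tau_{j^*}<0$ if $k^*\ge1$. Hence
\[
\Re\sigma+\delta j<\delta(r-1)<d\quad(1\le j<j^*),\qquad
\Re\tau+\delta k<\delta(r-1)<d\quad(0\le k<k^*).
\]
So the first condition in (O1) holds for every step on the way to
$(j^*,k^*)$. Consequently a $j$-step is good if $\tau_j\notin-\N_0$, and a
$k$-step is good if $\sigma_k\notin-\N_0$. If admissibility involves no
constraint, all these steps are good.

Suppose the constraint is $j\le j_0$. Go first to $(j^*,0)$ and then to
$(j^*,k^*)$. The $j$-steps are good, since $\tau_j\notin-\N_0$ for
$1\le j<j_0$. Suppose that $\sigma_k\in-\N_0$ for some $k<k^*$. Then
$\sigma_{k^*-1}\le\sigma_k\le\tau_{j_0}$. If $j^*<j_0$, the pair
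$(j^*+1,k^*-1)$ is admissible, and
\[
E(j^*+1,k^*-1)-E(j^*,k^*)=\sigma_{k^*-1}-\tau_{j^*}<0,
\]
a contradiction. Hence $j^*=j_0$, and the step is good by (O2).

Suppose the constraint is $k\le k_0$. Go first to $(1,k^*)$ and then to
$(j^*,k^*)$. The $k$-steps are good, since $\sigma_k\notin-\N_0$ for $k<k_0$.
Suppose that $\tau_j\in-\N_0$ for some $1\le j<j^*$. Then
$\tau_{j^*-1}\le\tau_j\le\sigma_{k_0}$. If $k^*<k_0$, the admissible pair
$(j^*-1,k^*+1)$ changes $E$ by $\tau_{j^*-1}-\sigma_{k^*}<0$, a contradiction.
Hence $k^*=k_0$, and (O2) applies again.
\end{proof}

\section{Regularity below the critical exponent}\label{s6}

We first show that the paths which begin with $k$-steps only contribute no
singularity to $Q1$ in the corresponding variables.

\begin{lemma}\label{smooth}
Let the parameters be generic, and let $\gamma$ be a path with $j_m=0$. Then
no term of $h^{-\tau}\rho^{\lambda(\gamma)}A_\gamma$ is $m$-singular.
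\end{lemma}

\begin{proof}
The terms are multiples of $h^{-\tau}\rho^{\lambda(\gamma)}y^\mu$ with
$\mu\in\N_0^r$. In such a monomial the powers of $\rho_1,\dots,\rho_m$ are
integers that do not depend on the parameters, and their sum is $\mu_m$.
Suppose one of them is negative. By \eqref{Q1},
$Q1\in C^{\mu_m}(\overline\Omega)$ when $\Re\sigma>d+\mu_m$ and
$\Re\tau<-\mu_m$. By Lemma~\ref{nec}, the coefficient of $y^\mu$ in $A_\gamma$
vanishes for such generic parameters. It is holomorphic on the connected set
of generic parameters, so it vanishes identically.
\end{proof}

Now fix $(\sigma,\tau)$. For variable parameters $(\sigma',\tau')$ put
\[
\Psi_{\sigma',\tau'}=h^{\tau-\tau'}\varphi_{\sigma',\tau'}=h^\tau\,Q_{\sigma',\tau'}1 .
\]
Its Taylor coefficients in the parameters are symmetric and holomorphic on
$D^r$. They have finite type, as one sees by conjugating \eqref{sys} by
$h^{\tau-\tau'}$ and differentiating in the parameters.

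\begin{lemma}\label{line}
Let $(\sigma_\epsilon,\tau_\epsilon)$ be a line through
$(\sigma_0,\tau_0)=(\sigma,\tau)$ along which the difference of the parameters
is not constant. Consider the points $(j,k)\ne(0,0)$ on those paths $\gamma$
for which $A_\gamma$ is not identically zero on the line. If $\tau\in\N_0$,
omit the points with $j=0$. Suppose that $\Re E(j,k)\ge\kappa'$ at all the
remaining points. Then every Taylor coefficient of
$\Psi_{\sigma_\epsilon,\tau_\epsilon}$ at $\epsilon=0$ lies in $\cH^\alpha$
for all $\alpha<\kappa'$.
\end{lemma}

\begin{proof}
Such a coefficient is the sum over $\gamma$ of the corresponding Laurent
coefficients of $h^{\tau-\tau_\epsilon}\rho^{\lambda(\gamma)}A_\gamma$. The
terms coming from $\gamma$ have $|\lambda|_m\in E(j_m,k_m)+\N_0$. If
$\tau\in\N_0$ and $j_m=0$, they are polynomials in $\rho_1,\dots,\rho_m$ by
Lemma~\ref{smooth}. So Proposition~\ref{suff} applies.
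\end{proof}

If admissibility involves the constraint $k\le k_0$, call
$(\sigma,\tau+\epsilon)$ the \emph{adapted line}. Otherwise use this name for
$(\sigma+\epsilon,\tau)$. By \eqref{cfun}, $A_\gamma(0)$ vanishes on the
adapted line for every path that violates the constraint. By
Proposition~\ref{generic}, $A_\gamma$ then vanishes there too. So on this line
all contributing points with $j\ge1$ are admissible.

\begin{theorem}\label{sharp}
In rows \textup{II, III, V} and \textup{VI}, $Pf_*\in\cH^\alpha$ for every
$\alpha<\kappa$. In rows \textup{III} and \textup{V} this holds for the
transform of every polynomial.
\end{theorem}

\begin{proof}
Let $\alpha<\kappa$.

\emph{Row VI.} We apply Lemma~\ref{line} to the constant Taylor coefficient,
which is $\varphi$. On the adapted line only the points $(0,k)$ need
attention. If $\tau\in\N$, they are omitted. If $\Re\sigma\le\Re\tau$ and
$(0,k)$ contributes, then $(1,k-1)$ is admissible, and
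$\Re E(0,k)\ge\Re E(1,k-1)\ge\kappa$.

Otherwise $\Re\sigma>\Re\tau$, and the ordering rules leave two
possibilities. If $\sigma\in-\N$, the constraint is $k\le0$, so no point
$(0,k)$ contributes. If $\tau\in d+\N_0$, use the line
$(\sigma+\epsilon,\tau)$ instead. The factor $1/\Gamma(d-\tau)$ from the first
$k$-step vanishes, so only the points $(j,0)$ contribute. For these,
$\Re E(j,0)\ge\Re\sigma\ge\kappa$.

\emph{Rows III and V.} Here $\tau\in\N_0$, and $\kappa$ is the unconstrained
minimum over $j\ge1$. So Lemma~\ref{line} applies with $\kappa'=\kappa$ to the
line $(\sigma+\epsilon,\tau+2\epsilon)$. Let $f$ lie in an isotypic component
of $L^2(S)$. This component is finite-dimensional; let $\Pi$ be the projection
onto it.

For all but countably many $\epsilon$, none of the coefficients in
\[
\chi_w^\epsilon(\omega)=\sum_{\mathbf m,\mathbf m'}
(d-\sigma_\epsilon)_{\mathbf m}(\tau_\epsilon)_{\mathbf m'}\,
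K_{\mathbf m}(\omega,w)K_{\mathbf m'}(w,\omega)
\]
vanishes. Fix such an $\epsilon$. By polarization in $w$, a function
orthogonal to all $\chi^\epsilon_w$ is orthogonal to all polynomials, hence
zero. So finitely many $\Pi\chi^\epsilon_{w_i}$ form a basis of the component.
Letting $\epsilon$ vary again, Cramer's rule gives
$f=\sum_ia_i(\epsilon)\Pi\chi_{w_i}^\epsilon$ with meromorphic $a_i$. By
\eqref{gen},
\[
h^\tau Q_{\sigma_\epsilon,\tau_\epsilon}f=\sum_ia_i(\epsilon)\,
\Pi\Bigl[\chi^\epsilon_{w_i}\,
\Bigl(\frac{|h(\cdot,w_i)|^2}{h(w_i,w_i)}\Bigr)^{\tau}\,
\Psi_{\sigma_\epsilon,\tau_\epsilon}\circ g_{w_i}\Bigr].
\]
Take the constant Laurent coefficient at $\epsilon=0$. On the left we get
$Pf$. On the right we get a finite sum of functions $\Pi[u\cdot\Psi\circ g]$,
where $u$ is smooth near $\overline\Omega$ and $\Psi$ is one of the Taylor
coefficients in Lemma~\ref{line}. Hence $Pf\in\cH^\alpha$.

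\emph{Row II.} Let $\psi=\partial_{\tau'}\Psi_{\sigma,\tau'}|_{\tau'=0}$. We
claim that $\psi\in\cH^\alpha$. If the constraint is $k\le k_0$, or if there
is no constraint, this is Lemma~\ref{line} for the line $(\sigma,\epsilon)$.

Suppose the constraint is $j\le j_0$. Let $(\sigma',0)$ be generic, and let
$\gamma$ be a path with $j_r>j_0$. By \eqref{cfun}, $A_\gamma(0)$ contains the
factors $1/\Gamma(\tau')$ and $1/\Gamma(\tau'-\delta j_0)$, so it vanishes to
second order at $\tau'=0$. By Proposition~\ref{generic}, $A_\gamma=0$ at
$\tau'=0$. Then $\rho^{\lambda(\gamma)}\partial_{\tau'}A_\gamma$ solves
\eqref{sys} at $\tau'=0$, and the same proposition shows that it vanishes.
Thus only paths with $j_r\le j_0$ contribute to
$\partial_{\tau'}\Psi_{\sigma',\tau'}|_{\tau'=0}$. Taking the constant Laurent
coefficient at $\sigma'=\sigma$, we obtain the claim exactly as in the proof
of Lemma~\ref{line}.

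Let $\Pi$ be the projection for the type of $\mathcal E$, which consists of
the conjugates of linear forms. At $\tau=0$ we have $Q1=1$. Also
$\Pi\chi_w=0$, because $\chi_w$ is then holomorphic. Apply $\Pi$ to
\eqref{gen} and differentiate in $\tau$ at $0$. With
$\dot\chi_w=-\chi_w\log h(w,\cdot)$, this gives
\[
P(\Pi\dot\chi_w)=\Pi\bigl[\dot\chi_w+\chi_w\cdot\psi\circ g_w\bigr]\in\cH^\alpha .
\]
For $w=\zeta e_1$ we have $\dot\chi_w=\zeta\bar\ell+O(|\zeta|^2)$, so
$\Pi\dot\chi_w\ne0$ for small $\zeta\ne0$. Since $\mathcal E$ is irreducible,
$P\mathcal E\subset\cH^\alpha$. In particular $Pf_*\in\cH^\alpha$.
\end{proof}

\section{Proof of the main theorem and Bergman-harmonic functions}\label{s7}

\begin{proof}[Proof of Theorem~\ref{main}]
The isotypic components $\Pi F=P(\Pi f)$ sum to $F$ in $C^\infty(\Omega)$.
Each conclusion is a closed, linear, $K$-invariant condition, so it holds for
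$F$ if and only if it holds for every $\Pi F$. Since $\Pi$ preserves
$\cH^\kappa$, we may assume $f\in L^2(S)$ in (a).

Rows I and IV, and the non-tube case of row III, are covered by
Proposition~\ref{CLprop}(i) and (ii). In the other cases suppose that
$F\in\cH^\kappa$ violates the conclusion. Replacing $F$ by some $T(g)F$, we
may assume that it does so at the origin.

In row VI, the average of $F$ over $K$ is $F(0)\varphi$, so
$\varphi\in\cH^\kappa$. In the remaining rows, Proposition~\ref{CLprop}(iv)
shows that $f$ has a nonzero component in $\mathcal E$. The transform of this
component lies in $\cH^\kappa$, so $P\mathcal E\subset\cH^\kappa$ by
irreducibility. In either case $Pf_*\in\cH^\kappa$, contrary to
Theorem~\ref{rigid}. This proves (a).

For (b), take $f=f_*$. Theorem~\ref{sharp} gives the stated regularity. By
Theorem~\ref{rigid}, $Pf_*$ is not a polynomial, and in particular is not
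zero. It is $K$-finite, so by Lemma~\ref{poly} it violates the conclusion.

For (c), if $F$ satisfies the conclusion, then its components are polynomials
by Lemma~\ref{poly}. Conversely, polynomial components lie in every
$\cH^\alpha$. They satisfy the conclusion by (a), and hence so does $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $(\sigma,\tau)=(d,0)$, the transform \eqref{P} is the Poisson--Szeg\H{o}
integral, and its values are Bergman-harmonic. By Inoue
\cite[pp.~532--533]{Inoue}, a Bergman-harmonic function continuous on
$\overline\Omega$ is the Poisson--Szeg\H{o} integral of its restriction to
$S$. These parameters lie in row III, with $\kappa=b+1$. The conclusion there
is $\bar\partial\partial_cF=0$ for all minimal tripotents $c$. Since these
span $V$, it is equivalent to pluriharmonicity.

The first assertion is therefore Theorem~\ref{main}(a), and $b=0$ for tube
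type. The last assertion is Theorem~\ref{main}(b). An explicit example is the
Poisson--Szeg\H{o} integral of $|\ell|^2=f_*+1/d$.
\end{proof}

\begin{thebibliography}{99}
\raggedright

\bibitem{Ball}J.~M.~Ball, \emph{Differentiability properties of symmetric and
isotropic functions}, Duke Math. J. \textbf{51} (1984), 699--728.

\bibitem{BO}R.~J.~Beerends and E.~M.~Opdam, \emph{Certain hypergeometric
series related to the root system $BC$}, Trans. Amer. Math. Soc. \textbf{339}
(1993), 581--609.

\bibitem{BBDHJ}A.~Bonami, D.~Buraczewski, E.~Damek, A.~Hulanicki, and
P.~Jaming, \emph{Maximum boundary regularity of bounded Hua-harmonic functions
on tube domains}, J. Geom. Anal. \textbf{14} (2004), 457--486.

\bibitem{CM}W.~Casselman and D.~Mili\v ci\'c, \emph{Asymptotic behavior of
matrix coefficients of admissible representations}, Duke Math. J. \textbf{49}
(1982), 869--930.

\bibitem{ChenLi}R.-Y.~Chen and S.-Y.~Li, \emph{Graham type theorem on classical
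bounded symmetric domains}, Calc. Var. PDE \textbf{58} (2019), article 81.
Numbering follows arXiv:1708.03434.

\bibitem{CL}R.-Y.~Chen and S.~Liu, \emph{Boundary rigidity of line-bundle
Shilov--Poisson transforms on bounded symmetric domains}, arXiv:2610.08039
(2026).

\bibitem{EZ}M.~Engli\v s and G.~Zhang, \emph{On the Faraut--Koranyi
hypergeometric functions in rank two}, Ann. Inst. Fourier \textbf{54} (2004),
1855--1875.

\bibitem{FK}J.~Faraut and A.~Kor\'anyi, \emph{Function spaces and reproducing
kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990),
64--89.

\bibitem{Graham}C.~R.~Graham, \emph{The Dirichlet problem for the Bergman
Laplacian. I, II}, Comm. Partial Differential Equations \textbf{8} (1983),
433--476, 563--641.

\bibitem{Inoue}T.~Inoue, \emph{Integral formulas for harmonic functions
associated with boundaries of a bounded symmetric domain}, Osaka J. Math.
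\textbf{26} (1989), 527--534.

\bibitem{Kaneko}J.~Kaneko, \emph{Selberg integrals and hypergeometric functions
associated with Jack polynomials}, SIAM J. Math. Anal. \textbf{24} (1993),
1086--1110.

\bibitem{Knapp}A.~W.~Knapp, \emph{Representation Theory of Semisimple Groups:
An Overview Based on Examples}, Princeton University Press, 1986.

\bibitem{Koranyi}A.~Kor\'anyi, \emph{Poisson transforms for line bundles from
the Shilov boundary to bounded symmetric domains}, in \emph{Lie Groups:
Structure, Actions, and Representations}, Progr. Math., vol.~306,
Birkh\"auser, 2013, 141--162.

\bibitem{KZ}K.~Koufany and G.~Zhang, \emph{Hua operators, Poisson transform and
relative discrete series on line bundles over bounded symmetric domains},
J. Funct. Anal. \textbf{262} (2012), 4140--4159.

\bibitem{NP}E.~K.~Narayanan and A.~Pasquale, \emph{Hypergeometric functions of
type $BC$ and standard multiplicities}, Int. Math. Res. Not. IMRN (2022),
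no.~19, 15111--15154.

\bibitem{Opdam}E.~M.~Opdam, \emph{Harmonic analysis for certain representations
of graded Hecke algebras}, Acta Math. \textbf{175} (1995), 75--121.

\bibitem{Xiao}M.~Xiao, \emph{Bergman-harmonic functions on classical domains},
Int. Math. Res. Not. IMRN (2021), no.~22, 17220--17255.

\bibitem{Yan}Z.~Yan, \emph{A class of generalized hypergeometric functions in
several variables}, Canad. J. Math. \textbf{44} (1992), 1317--1338.

\end{thebibliography}
\end{document}
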